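\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Sharp rates of convergence for\\ two-dimensional lattice gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional lattice gauge theories are known to converge in law to the Yang--Mills measure for a large class of actions. We determine the speed of this convergence, up to logarithms, in the Wasserstein distance given by the largest error among the holonomies of all straight lattice segments. For Wilson's action with lattice spacing $\eps$ and any compact connected structure group, the error is of order $\eps^3$ after an explicit renormalisation of the coupling constant. The upper bound holds for all boundary conditions, including those that produce closed surfaces. For a fixed non-Gaussian plaquette distribution on a semisimple group the error is of order $\eps$, which is a Koml\'os--Major--Tusn\'ady theorem for gauge fields.
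\end{abstract}

\section{Introduction}

We consider lattice gauge theories on the unit square, that is, probability measures of the form
\begin{equation}\label{eq:lgt}
P^\beta_\mu(dU)=\frac1{Z^\beta_\mu}\prod_{p}f(U_{\partial p})\;\beta(dU|_{\partial})\prod_{e\ \mathrm{interior}}dU_e\;.
\end{equation}
The square is divided into $N^2$ plaquettes $p$ of side $\eps=1/N$, where $N=2^n$. Each oriented edge $e$ carries an element $U_e$ of a compact connected Lie group $G$ of dimension $d\ge1$, and reversing the edge inverts this element. The holonomy $U_\ell$ of a lattice path $\ell$ is the ordered product of its edge variables. The \emph{plaquette law} $\mu(dg)=f(g)\,dg$ is a conjugation invariant probability measure on $G$, and the \emph{boundary condition} $\beta$ is any probability measure for the variables on the boundary edges. If $\beta$ is the Haar measure, the boundary is free and we write $P_\mu$. If $\beta$ identifies the boundary edges in pairs and is otherwise Haar, we obtain the theory on a closed surface. Every topological type arises in this way for large $N$.

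As $\eps\to0$, these measures approximate the Yang--Mills measure constructed in \cite{Dri89,GKS89,Sen97,Lev03}. We ask how closely the lattice field and the continuum field can be coupled. There are two obstacles. A macroscopic loop encloses about $\eps^{-2}$ plaquettes, so coupling the plaquettes independently of each other multiplies the error by about $\eps^{-1}$. Moreover, holonomies are ordered products along paths of Brownian roughness, and such products are not continuous functions of the underlying sums in the uniform norm.

The convergence itself is well understood. Driver \cite{Dri89} proved it on the plane for finitely many curves, and Sengupta \cite{Sen92} on the sphere. Chevyrev and Shen \cite{CS23} proved universality of the limit on the torus for a class of actions containing those of Wilson, Manton and Villain. Dang and Nohra \cite{DN26} obtained convergence in law of the whole connection on every compact surface, and Lemoine and Nohra \cite{LN26} treated general Markovian holonomy fields. These results are analogues of Donsker's theorem. The error in the expectation of a single simple Wilson loop can be computed with characters, but to our knowledge no rate was known for the field as a whole.

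For abelian $G$ and free boundary, the question concerns the sums of independent variables over rectangles. It then belongs to the theory of strong approximation of Koml\'os, Major and Tusn\'ady \cite{KMT75}, whose multiparameter versions go back to Tusn\'ady \cite{Tus77} and Rio \cite{Rio93}. There, all rectangle sums are coupled to Gaussian ones with an error that exceeds the size of one summand only by logarithms. Those couplings give no control of commutators, and they do not become more accurate when the summands are nearly Gaussian, as they are for Wilson's action.

Here we find the optimal power of $\eps$ in the non-abelian theory. For both Wilson's action and fixed non-Gaussian laws, the whole field can be coupled as accurately as a single plaquette, up to logarithms. The main step, Proposition~\ref{prop:transfer}, converts an arbitrary coupling of Lie algebra valued arrays into a coupling of gauge fields with essentially the same error.

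\subsection{Assumptions and main results}

We fix an invariant scalar product on the Lie algebra $\g$, where ``invariant'' always refers to the adjoint action. Let $\varrho$ be the associated bi-invariant distance on $G$. We compare two configurations by
\[
D(U,U')=\max_\ell\varrho(U_\ell,U'_\ell)\;,
\]
the maximum being over all horizontal and vertical lattice segments, of any length. We write $W_p$ for the Wasserstein distance of order $p$ built on $D$.

For an invariant, symmetric, positive operator $\Sigma$ on $\g$, let $p_t^\Sigma$ be the heat kernel of the Brownian motion on $G$ with covariance $\Sigma$. We denote by $Y_\Sigma^\beta$ the measure \eqref{eq:lgt} with $f=p^\Sigma_{\eps^2}$. By the Driver--Sengupta formula \cite{Dri89,Sen97,Lev03}, this is exactly the joint law of the holonomies of the \emph{continuum} Yang--Mills field along the lattice edges. If $\g$ is simple, then $\Sigma$ is a number, namely the square of the coupling constant.

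In the assumptions below, $K\ge1$ is a fixed constant and all other objects may depend on $\eps$. The first assumption fixes the scale of a plaquette variable.

\begin{assumption}\label{as:scale}
There is a centred $\g$-valued random variable $\xi$ with invariant law such that the total variation distance between $\mu$ and the law of $\exp(\eps\xi)$ is at most $Ke^{-n^2/K}$. Its covariance $\Gamma$ satisfies $K^{-1}\le\Gamma\le K$, and $\|\xi\|_q\le Kq$ for all $q\ge2$.
\end{assumption}

The second assumption introduces a number $s$ that measures the distance of $\xi$ from a Gaussian variable. A \emph{Stein kernel} of $\xi$ is a matrix valued function $\tau$ such that
\begin{equation}\label{eq:stein}
\E[\xi\varphi(\xi)]=\E[\tau(\xi)\nabla\varphi(\xi)]
\end{equation}
for all smooth $\varphi:\g\to\mathbb R$ with bounded gradient. Taking $\varphi$ linear gives $\E\tau(\xi)=\Gamma$.

\begin{assumption}\label{as:stein}
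The variable $\xi$ has a Stein kernel with $\|\tau(\xi)-\Gamma\|_q\le sq^2$ for all $q\ge2$.
\end{assumption}

For semisimple $G$ this follows from Assumption~\ref{as:scale}, with bounded $s$ (Lemma~\ref{lem:semisimple}). So far $\mu$ need not have a density, since Section~\ref{sec:gauge} defines $P_\mu$ without one. The last assumption is used only for general boundary conditions.

\begin{assumption}\label{as:fisher}
The measure $\mu$ has a smooth positive density $f$, and $\int|\nabla\log f|^2\,d\mu\le K\eps^{-2}$.
\end{assumption}

Define the symmetric operator $\cK\ge0$ by $\langle x,\cK x\rangle=-\tr(\ad_x^2)$, and set
\[
\Gamma_\Sigma=\Big(\Sigma^{-1}+\frac{\eps^2}{24}\cK\Big)^{-1}.
\]
In the following statements $\kappa$ denotes an absolute constant, and we recall that $n=\log_2(1/\eps)$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:scale} and~\ref{as:stein} hold, let $K^{-1}\le\Sigma\le K$, and put
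\[
\eta=\eps s+|\Gamma-\Gamma_\Sigma|+\eps^4\;.
\]
For every $p\in[1,\infty)$ there is a constant $C=C(G,K,p)$ such that
\begin{equation}\label{eq:free}
W_p(P_\mu,Y_\Sigma)\le Cn^\kappa\eta\;.
\end{equation}
If Assumption~\ref{as:fisher} also holds, then
\begin{equation}\label{eq:bc}
\sup_\beta W_1(P^\beta_\mu,Y^\beta_\Sigma)\le Cn^\kappa\eta\;.
\end{equation}
\end{theorem}

Our principal application is to Wilson's action. Here $G\subset\mathrm U(m)$, $\langle x,y\rangle=-\tr(xy)$ and
\begin{equation}\label{eq:wilson}
f(g)\propto\exp\big(-\eps^{-2}\operatorname{Re}\tr(1-g)\big)\;.
\end{equation}
Let $Q(x)=\tr(x^4)$, let $Z$ be a standard Gaussian vector in $\g$, and define
\[
\cM=\E\nabla^2Q(Z)\;,\qquad\Sigma_\eps=\Id+\frac{\eps^2}{24}(\cM-\cK)\;.
\]

\begin{theorem}\label{thm:wilson}
For Wilson's action, every $p\in[1,\infty)$ and all small $\eps$,
\[
W_p(P_\mu,Y_{\Sigma_\eps})+\sup_\beta W_1(P^\beta_\mu,Y^\beta_{\Sigma_\eps})\le Cn^\kappa\eps^3\;.
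\]
No other choice of the coupling gives a higher power: there is $c>0$ such that, for all small $\eps$,
\[
\inf_{1/2\le\Sigma\le2}W_1(P_\mu,Y_\Sigma)\ge c\,\eps^3\;.
\]
\end{theorem}

The second application is the counterpart of the classical setting of strong approximation.

\begin{theorem}\label{thm:kmt}
Let $G$ be semisimple. Let $\xi$ have an invariant law that does not depend on $\eps$, with covariance $\Id$ and with $\E e^{a|\xi|}<\infty$ for some $a>0$. If $\mu$ is the law of $\exp(\eps\xi)$, then $W_p(P_\mu,Y_{\Id})\le Cn^\kappa\eps$ for every $p\in[1,\infty)$. If $\xi$ is not Gaussian, then $W_1(P_\mu,Y_{\Id})\ge c\,\eps$ for some $c>0$ and all small $\eps$.
\end{theorem}

\begin{remark}
On a path made of $k$ straight segments, the holonomies of $U$ and $U'$ differ by at most $kD(U,U')$. For Wilson's action a single coupling therefore gives the error $n^\kappa\eps^3$ for all rectangular loops, and the error $n^\kappa\eps^2$ for all lattice paths of bounded Euclidean length.
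\end{remark}

\begin{remark}
For $G=\mathrm{SU}(m)$ one has $\cK=2m$ and $\tr\cM=4\E Q(Z)=4(m^2-1)(2m^2-3)/m$, so that
\[
\Sigma_\eps=1+\frac{m^2-2}{4m}\eps^2\;.
\]
Under $Y_\Sigma$ the trace of the boundary holonomy has mean $m\exp(-\Sigma(m^2-1)/(2m))$. Hence the unrenormalised distance $W_1(P_\mu,Y_{\Id})$ is at least $c\eps^2$, and by Theorem~\ref{thm:main} it is at most $Cn^\kappa\eps^2$.
\end{remark}

\begin{remark}
Several ingredients have precedents. Stein kernels were used for strong embeddings by Chatterjee \cite{Cha12}, and for transport along a Gaussian interpolation by Ledoux, Nourdin and Peccati \cite{LNP15}. Cruzeiro, Malliavin and Thalmaier \cite{CMT04} removed L\'evy areas by rotating the noise. Giles and Szpruch \cite{GS14} used the change of sign of the area when two increments are exchanged. We measure differences at H\"older exponent zero, keep a priori bounds at exponent $\frac12$, and expand beyond the second order. This way of trading regularity for rate is that of Friz and Riedel \cite{FR14} and Hairer and Matetski \cite{HM16}, and Flint and Lyons \cite{FL15} combined it with a coupling argument. Working at an exponent above $\frac13$ would cost a factor $\eps^{-1/3}$.
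\end{remark}

\begin{remark}
We do not determine the optimal power of the logarithm. The lower bounds are proved for the free boundary, and we treat only square lattices and their gluings.
\end{remark}

\subsection{Outline of the article}

Section~\ref{sec:gauge} expresses the field through independent variables. Section~\ref{sec:abelian} couples arrays in the Lie algebra. Sections~\ref{sec:rows} and~\ref{sec:columns} turn these arrays into gauge fields, dealing first with the horizontal products and then with the vertical ones. Section~\ref{sec:pinned} handles the boundary conditions, and the three theorems are proved in Section~\ref{sec:proofs}. Appendix~\ref{app:stein} constructs Stein kernels, and Appendix~\ref{app:actions} checks the assumptions for the heat kernel and for Wilson's action.

\subsection{Notation and conventions}

The constants in $\lesssim$ and $O(\cdot)$ depend only on $G$, its scalar product and $K$, unless stated otherwise. Since $D$ is bounded, we may and do assume that $n$ is large. A quantity is \emph{negligible} if it is $O(e^{-cn^2})$ for some such constant $c>0$, and an event is negligible if its probability is. Multiplication by a fixed power of $N$ preserves this property.

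We write $[N]=\{1,\dots,N\}$. Intervals and rectangles are subsets of $[N]$ and $[N]^2$, and $|R|$ is the cardinality of $R$. A dyadic interval $I$ with $|I|\ge2$ has a left half $I^-$ and a right half $I^+$. For a $\g$-valued array $x$ we set $x(R)=\sum_{a\in R}x_a$. The norm of $L^q(\mathbb P)$ is $\|\cdot\|_q$, and $\gamma_\Gamma$ is the centred Gaussian measure with covariance $\Gamma$. A prime marks an object built from a second configuration or law.

\section{Elements of lattice gauge theory}\label{sec:gauge}

\subsection{The axial gauge}

Label the vertices by $(i,j)\in\{0,\dots,N\}^2$. Let $g_{i,j}$ be the holonomy of the path that goes up from $(0,0)$ to $(0,j)$ and then right to $(i,j)$. With $e$ the edge from $(i,j-1)$ to $(i,j)$, put
\[
V_{i,j}=g_{i,j-1}U_e\,g_{i,j}^{-1}\;,\qquad\omega_{i,j}=V_{i-1,j}^{-1}V_{i,j}\;.
\]
Then $V_{0,j}=1$ and $V_{i,j}=\omega_{1,j}\cdots\omega_{i,j}$. The anticlockwise holonomy of the plaquette with upper right corner $(i,j)$ is conjugate to $\omega_{i,j}$. For an interval $J$ we define, with products taken in increasing order,
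\[
H_i(J)=\prod_{j\in J}V_{i,j}\;,\qquad\Delta(\omega,\omega')=\max_{i,J}\varrho\big(H_i(J),H'_i(J)\big)\;.
\]
The element $H(\omega)=H_N([N])$ is the product of all the $\omega_{i,j}$, row after row. A horizontal segment from $v$ to $v'$ and a vertical segment from $(i,j)$ up to $(i,j')$ have the respective holonomies
\begin{equation}\label{eq:hol}
g_v^{-1}g_{v'}\qquad\text{and}\qquad g_{i,j}^{-1}\,H_i\big((j,j']\big)\,g_{i,j'}\;.
\end{equation}

\begin{lemma}\label{lem:gauge}
\textup{(a)} The map $U\mapsto((g_v)_{v\ne(0,0)},\omega)$ is a bijection that preserves Haar measure. If $U$ and $U'$ have the same $g$, then $D(U,U')=\Delta(\omega,\omega')$.

\textup{(b)} Fix the boundary values $b$, and let $h(b)$ be the anticlockwise boundary holonomy based at $(0,0)$. Then $H(\omega)=h(b)$. The map from the interior edge variables to $((g_v)_{v\ \mathrm{interior}},(\omega_a)_{a\ne(N,N)})$ is a bijection that preserves Haar measure. If $U$ and $U'$ have the same $b$ and the same $g_v$ at interior vertices, then $D(U,U')\le\Delta(\omega,\omega')$.
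\end{lemma}

\begin{proof}
For (a), replace the horizontal edges and those of the left side by the $g_v$, then the remaining edges by the $V_{i,j}$, and then the $V_{i,j}$ by the $\omega_{i,j}$. Each step is a succession of translations and inversions in one variable at a time. The identity for $D$ follows from \eqref{eq:hol}.

In (b), the $g_v$ on the left, bottom and top sides are determined by $b$. Replace the interior horizontal edges by the $g_{i,j}$ with $i\ge1$ and $0<j<N$, and the interior vertical edges by the $V_{i,j}$ with $0<i<N$. Next replace $g_{N,j}$ by $V_{N,j}$ for $0<j<N$, and finally pass to $\omega$. These steps are of the same kind as before. By \eqref{eq:hol},
\[
g_{N,j}=H_N([j])^{-1}g_{N,0}\,U_{\ell_j}\;,
\]
where $\ell_j$ is the boundary segment from $(N,0)$ to $(N,j)$. For $j=N$ this says that $H(\omega)=h(b)$. It also gives $\varrho(g_{N,j},g'_{N,j})\le\Delta(\omega,\omega')$, while all other $g_v$ agree. Boundary segments have equal holonomies, and \eqref{eq:hol} gives the bound for the other segments.
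\end{proof}

Under $P_\mu$, the $g_v$ are thus independent and Haar distributed, and $\omega$ is an independent i.i.d.\ array of law $\mu$. We take this as the definition of $P_\mu$ when $\mu$ has no density.

\subsection{Expansion of products}

Fix a measurable right inverse $\log$ of $\exp$ that is the usual logarithm near $1$, and put $g^{1/2}=\exp(\frac12\log g)$. For small $x,y\in\g$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:bch}
\log(e^xe^y)=x+y+\tfrac12[x,y]+\mathcal B(x,y)\;,\qquad
\log(e^{x/2}e^ye^{x/2})=x+y+\mathcal S(x,y)\;,
\end{equation}
where $\mathcal B$ and $\mathcal S$ are analytic and have no terms of degree below three. So there is $r_0>0$ such that, for $\mathcal R\in\{\mathcal B,\mathcal S\}$ and arguments of norm at most $r\le r_0$,
\begin{equation}\label{eq:rem}
|\mathcal R(x,y)|\lesssim r^3\;,\qquad|\mathcal R(x,y)-\mathcal R(x',y')|\lesssim r^2\big(|x-x'|+|y-y'|\big)\;.
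\end{equation}
We also use the inequalities $\varrho(e^x,e^y)\le|x-y|$ and $\varrho(gh,g'h')\le\varrho(g,g')+\varrho(h,h')$, which hold for every bi-invariant metric.

\section{Coupling in the Lie algebra}\label{sec:abelian}

We need a two-parameter strong approximation for vectors whose error is proportional to $s$. The proof uses two standard results. The first is the Marcinkiewicz--Zygmund inequality: for independent centred $\g$-valued variables $Y_a$ and $q\ge2$,
\begin{equation}\label{eq:mz}
\Big\|\sum_aY_a\Big\|_q\lesssim\sqrt q\,\Big(\sum_a\|Y_a\|_q^2\Big)^{1/2}.
\end{equation}
The second is the superposition principle \cite[Theorem~8.2.1]{AGS08}. Suppose that a weakly continuous curve of probability measures $\nu_\theta$ on a Euclidean space solves $\partial_\theta\nu_\theta+\operatorname{div}(v_\theta\nu_\theta)=0$ in distributions, with $\iint|v_\theta|^2\,d\nu_\theta\,d\theta<\infty$. Then there is a random absolutely continuous path $\mathcal X$ with marginals $\nu_\theta$ such that $\dot{\mathcal X}_\theta=v_\theta(\mathcal X_\theta)$ for almost every $\theta$.

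\begin{proposition}\label{prop:abelian}
Under Assumptions~\ref{as:scale} and~\ref{as:stein}, an array $(\xi_a)_{a\in[N]^2}$ of independent copies of $\xi$ can be coupled with an array $(Z_a)$ of independent standard Gaussian vectors so that, for every rectangle $R$ and every $q\ge2$,
\[
\|\xi(R)-\Gamma^{1/2}Z(R)\|_q\lesssim s\,q^3n^4\;.
\]
\end{proposition}

\begin{proof}
After a linear change of variables we may suppose that $\Gamma=\Id$. Start with independent arrays $\xi$ and $Z$, and put $X_\theta=\xi\cos\theta+Z\sin\theta$ for $0\le\theta\le\pi/2$. Let $T$ be the block diagonal operator on $\g^{[N]^2}$ whose block $T_a$ is the symmetric part of $\tau(\xi_a)-\Id$. These blocks are independent and centred. For $F\in C_c^\infty$, the identity \eqref{eq:stein} and its Gaussian version give
\begin{equation}\label{eq:derivative}
\frac d{d\theta}\E F(X_\theta)=-\sin\theta\cos\theta\;\E\tr\big(T\,\nabla^2F(X_\theta)\big)\;.
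\end{equation}

We split $T$ by means of the Haar basis. For $1\le k\le n$, let $\pi_k$ be the orthogonal projection in $\ell^2([N])$ onto the span of the functions $\mathbf 1_{I^-}-\mathbf 1_{I^+}$, with $I$ dyadic of length $2^k$. Let $\pi_{n+1}$ be the projection onto the constants. For every $k\le n+1$, every $i$ and every interval $J$,
\[
\pi_k(i,i)\le2^{1-k}\;,\qquad\|\pi_k\mathbf 1_J\|_{\ell^2}^2\le2^{k-1}\;.
\]
For the second bound with $k\le n$, note that $\mathbf 1_J$ has at most two non-zero Haar coefficients at that scale, each of modulus at most $2^{k/2-1}$. For $k=(k_1,k_2)$ let $\Pi_k=\pi_{k_1}\otimes\pi_{k_2}$ and $|k|=k_1+k_2$. These projections sum to the identity, and
\begin{equation}\label{eq:haar}
\|\Pi_k\mathbf 1_R\|_{\ell^2}^2\;\max_a\Pi_l(a,a)\le2^{|k|-|l|}\;.
\end{equation}
Let $\alpha_{kl}$ equal $2$, $1$ or $0$ according as $|k|<|l|$, $|k|=|l|$ or $|k|>|l|$, and set
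\[
\mathcal A=\sum_{k,l}\alpha_{kl}\,\Pi_kT\Pi_l\;.
\]
Since $\mathcal A+\mathcal A^*=2T$, we may replace $T$ by $\mathcal A$ in \eqref{eq:derivative}. The operator $\mathcal A$ is independent of $Z$, so Gaussian integration by parts yields
\[
\frac d{d\theta}\E F(X_\theta)=-\cos\theta\;\E\big\langle\mathcal AZ,\nabla F(X_\theta)\big\rangle\;.
\]
This is the continuity equation for the laws of $X_\theta$, with the square integrable velocity $v_\theta(x)=-\cos\theta\,\E[\mathcal AZ\,|\,X_\theta=x]$. The endpoints of the path $\mathcal X$ from the superposition principle are our coupling. By the inequalities of Minkowski and Jensen,
\[
\|\mathcal X_0(R)-\mathcal X_{\pi/2}(R)\|_q\le\|(\mathcal AZ)(R)\|_q\;.
\]

It remains to estimate
\[
(\mathcal AZ)(R)=\sum_{k,l}\alpha_{kl}\sum_a(\Pi_k\mathbf 1_R)(a)\;T_a\,(\Pi_lZ)_a\;.
\]
We apply \eqref{eq:mz} to the inner sum conditionally on $Z$, and then Minkowski's inequality in $L^{q/2}$. The vector $(\Pi_lZ)_a$ is Gaussian with covariance $\Pi_l(a,a)\Id$. The $L^q$ norm of the inner sum is therefore at most a constant times
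\[
\sqrt q\cdot sq^2\cdot\sqrt q\;\|\Pi_k\mathbf 1_R\|_{\ell^2}\max_a\Pi_l(a,a)^{1/2}\;.
\]
By \eqref{eq:haar} this is at most $sq^3$ whenever $\alpha_{kl}\neq0$. There are at most $(n+1)^4$ pairs $(k,l)$.
\end{proof}

\section{Estimates on the rows}\label{sec:rows}

The obvious way to turn a sequence $x_i\in\g$ into plaquette variables is to exponentiate it. The partial products then contain commutators, over which Proposition~\ref{prop:abelian} gives no control. Instead we conjugate the $e^{x_i}$ so that all partial products take the symmetric form in \eqref{eq:bch}. This does not change their joint law.

\begin{lemma}\label{lem:row}
There is a measurable map $w:\g^N\to G^N$ with the following properties.

\textup{(a)} If the $x_i$ are i.i.d.\ with an invariant law, then the $w_i(x)$ are independent copies of $e^{x_1}$.

\textup{(b)} Suppose that $x,x'\in\g^N$ satisfy, for every dyadic interval $I$,
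\[
|x(I)|,\,|x'(I)|\le n^4\eps|I|^{1/2}\;,\qquad|x(I)-x'(I)|\le\delta\;.
\]
Then $w_1(x)\cdots w_i(x)=\exp(x([i])+r_i)$ for every $i$, and likewise for $x'$, with
\[
|r_i|,\,|r_i'|\lesssim n^{16}\eps^{3/2}\;,\qquad|r_i-r'_i|\lesssim n^{12}\eps\,\delta\;.
\]
\end{lemma}

\begin{proof}
For each dyadic $I$ we define a word $w^I\in G^I$, and we denote the product of its letters by $h(I)$. For $I=\{i\}$ the word is $e^{x_i}$. Otherwise we put $a=h(I^-)^{1/2}$ and
\[
w^I_i=w^{I^-}_i\quad(i\in I^-)\;,\qquad w^I_i=a^{-1}w^{I^+}_ia\quad(i\in I^+)\;.
\]
Finally $w=w^{[N]}$. Part (a) follows by induction on $|I|$. Indeed, $w^{I^+}$ is independent of $w^{I^-}$, and its law is unchanged when all its letters are conjugated by a fixed element.

Write $g\circ h=g^{1/2}hg^{1/2}$. If an initial piece of $w^{I^+}$ has product $h$, then the corresponding initial piece of $w^I$ has product $a^2\cdot a^{-1}ha=h(I^-)\circ h$. Consequently
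\begin{equation}\label{eq:nested}
h(I)=h(I^-)\circ h(I^+)\;,\qquad w_1\cdots w_i=h(I_1)\circ\big(h(I_2)\circ(\cdots\circ h(I_\nu))\big)\;,
\end{equation}
where $I_1,\dots,I_\nu$, with $\nu\le n$, is the partition of $[i]$ into dyadic intervals of decreasing length.

For (b), let $A=n^4$ and $z(I)=\log h(I)$. We show by induction on $|I|$ that
\begin{equation}\label{eq:rowind}
|z(I)|,\,|z'(I)|\le2A\eps|I|^{1/2}\;,\qquad|z(I)-z'(I)|\le2\delta\;.
\end{equation}
This is true for singletons. Suppose it holds for all proper dyadic subintervals of $I$. Since $2A\sqrt\eps\le r_0$, we can use \eqref{eq:bch} at every node to obtain
\[
z(I)-x(I)=\sum_{J\subseteq I,\ |J|\ge2}\mathcal S\big(z(J^-),z(J^+)\big)\;,
\]
where $J$ is dyadic. There are $2^{-k}|I|$ terms with $|J|=2^k$, so \eqref{eq:rem} and $|I|\le N$ give
\begin{equation}\label{eq:rowrem}
\begin{aligned}
|z(I)-x(I)|&\lesssim\sum_{2^k\le|I|}2^{-k}|I|\,(A\eps2^{k/2})^3\lesssim A^2\eps\cdot A\eps|I|^{1/2}\;,\\
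\big|(z(I)-x(I))-(z'(I)-x'(I))\big|&\lesssim\sum_{2^k\le|I|}2^{-k}|I|\,(A\eps2^{k/2})^2\delta\lesssim nA^2\eps\,\delta\;.
\end{aligned}
\end{equation}
As $nA^2\eps\to0$, this proves \eqref{eq:rowind} for $I$.

By \eqref{eq:nested}, the logarithm of $w_1\cdots w_i$ is the element $u_1$ defined by
\[
u_\nu=z(I_\nu)\;,\qquad u_k=z(I_k)+u_{k+1}+\mathcal S(z(I_k),u_{k+1})\;.
\]
Here all arguments stay small, because \eqref{eq:rem}, \eqref{eq:rowind} and downward induction on $k$ give
\[
|u_k|,\,|u'_k|\le3(\nu-k+1)A\sqrt\eps\;,\qquad|u_k-u_k'|\le3(\nu-k+1)\delta\;.
\]
Each term $\mathcal S$ in this recursion is thus $O(n^3A^3\eps^{3/2})$, and it differs from its primed version by $O(n^3A^2\eps\delta)$. The remainder $r_i$ is the sum of these $\nu-1$ terms and of the $\nu$ differences $z(I_k)-x(I_k)$. Together with \eqref{eq:rowrem}, this gives both bounds.
\end{proof}

\section{Estimates on the columns}\label{sec:columns}

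The same device is not available for the vertical products, since the required conjugations would depend on the column. Here we give the commutators independent random signs by permuting the rows.

Attach independent uniform signs $\sigma_J$ to the dyadic intervals with $|J|\ge2$, and order the elements of each dyadic interval recursively. If $\sigma_J=1$, the list for $J$ is the list for $J^-$ followed by the list for $J^+$. If $\sigma_J=-1$, the list for $J^+$ comes first. Let $\vartheta(1),\dots,\vartheta(N)$ be the list for $[N]$. Every dyadic interval of positions in it is occupied by the list for some dyadic $J$ of the same length.

\begin{lemma}\label{lem:column}
Let $y,y'\in\g^N$ be deterministic, and suppose that for every dyadic interval $J$
\[
|y(J)|,\,|y'(J)|\le2n^4(\eps|J|)^{1/2}\;,\qquad|y(J)-y'(J)|\le\delta\;.
\]
Then, outside a negligible event, every interval $J$ satisfies
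\[
\varrho\Big(\prod_{j\in J}e^{y_{\vartheta(j)}},\prod_{j\in J}e^{y'_{\vartheta(j)}}\Big)\lesssim n^{13}\delta\;.
\]
\end{lemma}

\begin{proof}
For dyadic $J$, let $z(J)$ be the logarithm of the product of the $e^{y_j}$, $j\in J$, in the order of the list for $J$. Put $c_J=\frac12[z(J^-),z(J^+)]$. This vector depends only on signs of intervals shorter than $J$. Condition on the signs of all intervals shorter than $2^k$, and apply Hoeffding's inequality to each coordinate. With probability at least $1-2de^{-n^2/2}$ we obtain
\begin{equation}\label{eq:hoeffding}
\Big|\sum_{I\subseteq J,\ |I|=2^k}\sigma_Ic_I\Big|\le n\Big(\sum_{I\subseteq J,\ |I|=2^k}|c_I|^2\Big)^{1/2},
\end{equation}
where $I$ is dyadic. The same holds with $c'_I$ or $c_I-c'_I$ in place of $c_I$. Outside a negligible event, these inequalities hold for all $J$ and $k$, and we now assume that they do.

Let $B=2n^4$. We claim that every dyadic $J$ with $t=\eps|J|\le n^{-13}$ satisfies
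\begin{equation}\label{eq:colind}
|z(J)|,\,|z'(J)|\le2B\sqrt t\;,\qquad|z(J)-z'(J)|\le2\delta\;.
\end{equation}
This is true for singletons. Suppose it holds for the proper dyadic subintervals of $J$. Since $2B\sqrt t\le4n^{-5/2}\le r_0$, formula \eqref{eq:bch} gives
\[
z(J)=y(J)+\sum_{I\subseteq J,\ |I|\ge2}(\sigma_Ic_I+b_I)\;.
\]
Here $b_I$ is $\mathcal B$ evaluated at $z(I^-)$ and $z(I^+)$, in the order prescribed by $\sigma_I$. By \eqref{eq:rem} and the induction hypothesis,
\begin{align*}
|c_I|&\lesssim B^2\eps|I|\;,&|c_I-c'_I|&\lesssim B(\eps|I|)^{1/2}\delta\;,\\
|b_I|&\lesssim B^3(\eps|I|)^{3/2}\;,&|b_I-b'_I|&\lesssim B^2\eps|I|\,\delta\;.
\end{align*}
There are at most $n$ scales, and at each of them the numbers $\eps|I|$ add up to $t$. Using \eqref{eq:hoeffding} for the $c_I$ and the triangle inequality for the $b_I$, we find
\[
|z(J)|\le B\sqrt t\,\big(1+Cn^2B\sqrt t+CnB^2t\big)\;,\qquad
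|z(J)-z'(J)|\le\delta\,\big(1+Cn^2B\sqrt t+CnB^2t\big)\;,
\]
and the first bound also holds for $z'(J)$. The bracket is $1+O(n^{-1/2})$, which proves \eqref{eq:colind}.

Every interval of positions is a disjoint union of at most $2n^{13}+2n$ dyadic intervals of length at most $n^{-13}N$. On each of them the two products are at distance at most $2\delta$, and these distances add up.
\end{proof}

We can now pass from the Lie algebra to the group. Nothing is assumed about the joint law of the two arrays beyond the bounds \eqref{eq:good}.

\begin{proposition}\label{prop:transfer}
Let $x$ and $x'$ be $\g$-valued arrays on $[N]^2$, defined on one probability space, each of them i.i.d.\ with an invariant law. Suppose that, outside a negligible event, every rectangle $R$ satisfies
\begin{equation}\label{eq:good}
|x(R)|,\,|x'(R)|\le n^4\eps|R|^{1/2}\;,\qquad|x(R)-x'(R)|\le\delta\;.
\end{equation}
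Then there are i.i.d.\ arrays $\omega$ and $\omega'$, with entries distributed as $e^{x_{1,1}}$ and $e^{x'_{1,1}}$, such that $\Delta(\omega,\omega')\lesssim n^{25}\delta$ outside a negligible event.
\end{proposition}

\begin{proof}
Take $\vartheta$ independent of $(x,x')$, and set
\[
\omega_{i,j}=w_i(x_{\cdot,\vartheta(j)})\;,\qquad\omega'_{i,j}=w_i(x'_{\cdot,\vartheta(j)})\;.
\]
By Lemma~\ref{lem:row}(a), both arrays have the required law conditionally on $\vartheta$.

Now condition on a value of $(x,x')$ that satisfies \eqref{eq:good}, and fix a column $i$. Lemma~\ref{lem:row}(b), applied to each row, gives $V_{i,j}=e^{y_{\vartheta(j)}}$ with $y_j=x([i]\times\{j\})+r_{i,j}$. For every interval $J$,
\begin{align*}
|y(J)|&\le n^4\eps(N|J|)^{1/2}+C|J|\,n^{16}\eps^{3/2}\le2n^4(\eps|J|)^{1/2}\;,\\
|y(J)-y'(J)|&\le\delta+C|J|\,n^{12}\eps\delta\lesssim n^{12}\delta\;.
\end{align*}
The first bound also holds for $y'$. Lemma~\ref{lem:column} and a union bound over the $N$ columns finish the proof.
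\end{proof}

\section{Estimates on pinned products}\label{sec:pinned}

By Lemma~\ref{lem:gauge}(b), fixing the boundary values amounts to fixing the product $H(\omega)$. We show that either half of the square is large enough to smooth out this constraint.

Let $\omega_1,\dots,\omega_M$ be independent $G$-valued variables with continuous densities, and let $F$ be continuous. The signed measure $A\mapsto\E[F(\omega);\,\omega_1\cdots\omega_M\in A]$ has a continuous density, which we call $\cT[F]$. Solving the constraint for $\omega_M$ shows that $\cT[F](h)$ depends only on the values of $F$ on $\{\omega_1\cdots\omega_M=h\}$.

\begin{lemma}\label{lem:pinned}
Let $M=N^2/2$, and let the $\omega_k$ have a common density $f$ satisfying Assumption~\ref{as:fisher}. If $|F|\le1$ and $|F(\omega)-F(\omega')|\le\sum_k\varrho(\omega_k,\omega'_k)$, then the supremum norm and the Lipschitz constant of $\cT[F]$ are $O(1)$.
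\end{lemma}

\begin{proof}
By mollification we may assume that $F$ is smooth. Put $a_k=\omega_1\cdots\omega_k$, with $a_0=1$, and let $q_k$ be the density of $a_k$. Fix a unit vector $x\in\g$, and let $\partial_x$ denote differentiation along $h\mapsto e^{tx}h$. Let $X_k$ generate the flow on $G^M$ that changes only the $k$th variable, by
\[
\omega_k\mapsto a_{k-1}^{-1}e^{tx}a_{k-1}\,\omega_k\;.
\]
This flow has unit speed, preserves Haar measure and sends $a_l$ to $e^{tx}a_l$ for every $l\ge k$. The variables $X_k\log f(\omega_k)$ are martingale differences with variance at most $K\eps^{-2}$. For $l\le M$ set
\[
\bar X_l=\frac1l\sum_{k\le l}X_k\;,\qquad\Xi_l=\frac1l\sum_{k\le l}X_k\log f(\omega_k)\;.
\]
Then, for smooth $\Phi$,
\begin{equation}\label{eq:ibp}
\E[\bar X_l\Phi]=-\E[\Phi\,\Xi_l]\;,\qquad\E\,\Xi_l^2\le\frac K{l\eps^2}\;.
\end{equation}

Take first $l=\lfloor M/(2d)\rfloor$ and $\Phi=\phi(a_l)$. Since $\phi$ is arbitrary, \eqref{eq:ibp} gives $\|\partial_xq_l\|_{L^1}\lesssim1$. By the Sobolev inequality, $q_l$ is bounded in $L^{d/(d-1)}$, which means $L^\infty$ if $d=1$. Young's inequality then bounds its $d$-fold convolution in $L^\infty$. Hence $\|q_k\|_{L^\infty}\lesssim1$ for all $k\ge M/2$, and $|\cT[F]|\le q_M\lesssim1$.

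Take next $l=M/2$ and $\Phi=F\phi(a_M)$. Now \eqref{eq:ibp} says that $\partial_x\cT[F]=\cT[\bar X_lF+F\,\Xi_l]$. We have $|\bar X_lF|\le1$, and $\Xi_l$ depends only on the first $M/2$ variables. Therefore
\[
|\partial_x\cT[F]|\le\|q_M\|_{L^\infty}+\E|\Xi_l|\;\|q_{M/2}\|_{L^\infty}\lesssim1\;.\qedhere
\]
\end{proof}

For arrays on $[N]^2$, let $\cT_{f,f'}$ be the operator $\cT$ for the product $H(\omega)$, when the entries of the lower $N/2$ rows have density $f$ and the others have density $f'$.

\begin{proposition}\label{prop:pinned}
Let $f$ and $f'$ satisfy Assumption~\ref{as:fisher}, and let $(\omega,\omega')$ be any coupling of the corresponding i.i.d.\ arrays. If $|F|\le1$ and $F$ is $1$-Lipschitz for $\Delta$, then
\[
\sup_{h\in G}\big|\cT_{f,f}[F](h)-\cT_{f',f'}[F](h)\big|\lesssim\E\Delta(\omega,\omega')\;.
\]
\end{proposition}

\begin{proof}
Split an array into its lower and upper halves $\omega^-$ and $\omega^+$, so that $H(\omega)=H(\omega^-)H(\omega^+)$. Define $\Delta^\pm\le\Delta$ like $\Delta$, using only intervals $J$ in the respective half. If two arrays agree on one half, then $\Delta$ equals their distance on the other half. Let
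\[
\Theta(\omega^-)=\cT[F(\omega^-,\cdot)]\big(H(\omega^-)^{-1}h\big)\;,
\]
where $\cT$ acts on the upper half with density $f$. Conditioning on the lower half gives
\[
\cT_{f,f}[F](h)=\E\Theta(\omega^-)\;,\qquad\cT_{f',f}[F](h)=\E\Theta(\omega'^{\,-})\;.
\]
Lemma~\ref{lem:pinned} applies to $F(\omega^-,\cdot)$, because $\Delta(\omega,\omega')\le\sum_a\varrho(\omega_a,\omega'_a)$. When $\omega^-$ is replaced by $\omega'^{\,-}$, the function $F(\omega^-,\cdot)$ changes by at most $\Delta^-$ in supremum norm, and the point $H(\omega^-)^{-1}h$ moves by at most $\Delta^-$. Hence $\Theta$ has Lipschitz constant $O(1)$ for $\Delta^-$, and
\[
\big|\cT_{f,f}[F](h)-\cT_{f',f}[F](h)\big|\lesssim\E\Delta(\omega,\omega')\;.
\]
We compare $\cT_{f',f}$ with $\cT_{f',f'}$ in the same way, using $\omega^+\mapsto\cT[F(\cdot,\omega^+)](hH(\omega^+)^{-1})$, where $\cT$ now acts on the lower half with density $f'$.
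\end{proof}

\section{Convergence of the lattice gauge fields}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu'$ have the density $f'=p^\Sigma_{\eps^2}$. By Lemma~\ref{lem:heat} it satisfies the three assumptions, with a variable $\xi'$ for which $s'+|\Gamma'-\Gamma_\Sigma|\lesssim n^4\eps^4$. Apply Proposition~\ref{prop:abelian} to $\xi$ and to $\xi'$, and glue the two couplings along the array $Z$. Put $x=\eps\xi$ and $x'=\eps\xi'$. We have $|\Gamma^{1/2}-\Gamma'^{1/2}|\lesssim|\Gamma-\Gamma'|$ and $\eps\|Z(R)\|_q\lesssim\sqrt q$. For $q=n^2$ this gives
\[
\|x(R)-x'(R)\|_q\lesssim n^{10}\big(\eps s+\eps s'+|\Gamma-\Gamma'|\big)\lesssim n^{14}\eta\;.
\]
Also, by \eqref{eq:mz}, $\|x(R)\|_q+\|x'(R)\|_q\lesssim n^3\eps|R|^{1/2}$. A random variable exceeds $e$ times its $L^q$ norm with probability at most $e^{-q}$, and there are at most $N^4$ rectangles. So \eqref{eq:good} holds outside a negligible event, with $\delta\lesssim n^{14}\eta$.

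Apply Proposition~\ref{prop:transfer}. By Assumption~\ref{as:scale}, we can modify the resulting arrays on a negligible event so that they are i.i.d.\ with laws exactly $\mu$ and $\mu'$. We then have $\Delta(\omega,\omega')\lesssim n^{39}\eta$ outside a negligible event. Since $\Delta$ is bounded and $\eta\ge\eps^4$,
\begin{equation}\label{eq:final}
\|\Delta(\omega,\omega')\|_p\le C(G,K,p)\,n^{39}\eta\;.
\end{equation}
Completing both arrays with the same independent Haar variables $g_v$ proves \eqref{eq:free}, by Lemma~\ref{lem:gauge}(a).

For \eqref{eq:bc} we use Kantorovich duality. Since $D$ is bounded, it suffices to consider functions $F$ of $U$ that are $1$-Lipschitz for $D$ and satisfy $|F|\le1$. Fix the boundary values $b$ and the interior $g_v$. By Lemma~\ref{lem:gauge}(b), $F$ becomes a function $F_{b,g}$ on $\{H(\omega)=h(b)\}$ that is $1$-Lipschitz for $\Delta$. Extend it to all arrays with the same bounds. The same lemma shows that
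\[
Z^\beta_\mu\int F\,dP^\beta_\mu=\iint\cT_{f,f}[F_{b,g}]\big(h(b)\big)\,dg\,\beta(db)\;.
\]
By Proposition~\ref{prop:pinned} and \eqref{eq:final}, this quantity changes by $O(n^{39}\eta)$ when $\mu$ is replaced by $\mu'$. The case $F=1$ gives the same bound for $|Z^\beta_\mu-Z^\beta_{\mu'}|$. Finally,
\[
Z^\beta_{\mu'}=\int p_1^\Sigma(h(b))\,\beta(db)\ge\min_Gp_1^\Sigma\gtrsim1\;.
\]
Dividing by $Z^\beta_{\mu'}$ yields $|\int F\,dP^\beta_\mu-\int F\,dY^\beta_\Sigma|\lesssim n^{39}\eta$, uniformly in $\beta$.
\end{proof}

Both lower bounds come from a single plaquette.

\begin{lemma}\label{lem:lower}
Let Assumption~\ref{as:scale} hold and let $K^{-1}\le\Sigma\le K$. For every bounded Lipschitz function $\psi$ on $\g$,
\[
\Big|\E\psi(\xi)-\int\psi\,d\gamma_{\Gamma_\Sigma}\Big|\le C_\psi\big(\eps^{-1}W_1(P_\mu,Y_\Sigma)+n^4\eps^4\big)\;.
\]
\end{lemma}

\begin{proof}
Let $\chi_0$ be a fixed smooth function on $G$ that equals $1$ near the identity and is supported where $\log$ is smooth. The function $\phi(g)=\eps\chi_0(g)\psi(\eps^{-1}\log g)$ is Lipschitz uniformly in $\eps$. The variable $\omega_{1,1}$ is the holonomy of a plaquette, so it is $4$-Lipschitz for $D$. Hence $|\int\phi\,d\mu-\int\phi\,d\mu'|\le C_\psi W_1(P_\mu,Y_\Sigma)$, with $\mu'$ as above. Up to negligible errors, the two integrals are $\eps\E\psi(\xi)$ and $\eps\E\psi(\xi')$. By Lemma~\ref{lem:heat}, $\xi'$ has density $1+O(n^4\eps^4)$ with respect to $\gamma_{\Gamma_\Sigma}$.
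\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wilson}]
Lemma~\ref{lem:wilson} gives the three assumptions, with $s\lesssim n^4\eps^2$. Apply \eqref{eq:expansion} to the quadratic monomials and integrate by parts twice. With $P$ as in that lemma,
\[
\Gamma=\Id+\eps^2\,\E\nabla^2P(Z)+O(\eps^4)=\Id+\frac{\eps^2}{24}(\cM-2\cK)+O(\eps^4)=\Gamma_{\Sigma_\eps}+O(\eps^4)\;.
\]
Thus $\eta\lesssim n^4\eps^3$, and Theorem~\ref{thm:main} gives the upper bounds.

For the lower bound, fix $u\in\g\setminus\{0\}$ and let $\psi_u(x)=\cos\langle u,x\rangle$. By \eqref{eq:expansion},
\[
\E\psi_u(\xi)=e^{-|u|^2/2}\big(1+\eps^2\tilde P(u)\big)+O(\eps^4)\;,\qquad\tilde P(u)=\E[P(Z+iu)-P(Z)]\;.
\]
The polynomial $\tilde P$ is the sum of $Q/24$ and a quadratic form, so $\tilde P(2u)-4\tilde P(u)=Q(u)/2$. It follows that
\[
\E\psi_{2u}(\xi)-\big(\E\psi_u(\xi)\big)^4=\tfrac12e^{-2|u|^2}Q(u)\,\eps^2+O(\eps^4)\;.
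\]
Here $Q(u)>0$, because $u$ is a non-zero skew-Hermitian matrix. The left-hand side vanishes when $\xi$ is replaced by any centred Gaussian vector. So, for every $\Sigma$, the left-hand side in Lemma~\ref{lem:lower} is at least $c\eps^2$ for one of $\psi_u$ and $\psi_{2u}$, with $c>0$ independent of $\Sigma$. That lemma now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kmt}]
By the moment hypothesis and Lemma~\ref{lem:semisimple}, Assumptions~\ref{as:scale} and~\ref{as:stein} hold with $K$ and $s$ independent of $\eps$. Since $|\Id-\Gamma_{\Id}|\lesssim\eps^2$, we have $\eta\lesssim\eps$, and the upper bound follows. If $\xi$ is not Gaussian, there is a bounded Lipschitz $\psi$ with $\E\psi(\xi)\ne\E\psi(Z)$. As $\Gamma_{\Id}\to\Id$, Lemma~\ref{lem:lower} gives the lower bound.
\end{proof}

\appendix

\section{Construction of Stein kernels}\label{app:stein}

In the semisimple case, invariance alone produces a Stein kernel.

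\begin{lemma}\label{lem:semisimple}
Let $\g$ be semisimple, and let $\xi$ have an invariant law with $\|\xi\|_q\le Kq$ for all $q\ge2$. Then $\xi$ is centred, $\tau(x)=-\cK^{-1}\ad_x^2$ is a Stein kernel, and Assumption~\ref{as:stein} holds with $s\lesssim1$.
\end{lemma}

\begin{proof}
For an orthonormal basis $(e_k)$ we have $\cK=-\sum_k\ad_{e_k}^2$ and $\sum_k[e_k,x]\otimes[e_k,x]=-\ad_x^2$. The operator $\cK$ is invertible by semisimplicity. The flow $x\mapsto e^{t\ad_{e_k}}x$ preserves the law of $\xi$. Differentiating the expectation of $\varphi(x)[e_k,x]$ along it gives
\[
\E\big[\varphi(\xi)\ad_{e_k}^2\xi\big]+\E\big[[e_k,\xi]\,\langle[e_k,\xi],\nabla\varphi(\xi)\rangle\big]=0\;.
\]
Summing over $k$ proves \eqref{eq:stein}, and $\varphi=1$ shows that $\xi$ is centred. Finally, $|\tau(x)|\lesssim|x|^2$.
\end{proof}

The next lemma covers small perturbations of a Gaussian law, for every $G$.

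\begin{lemma}\label{lem:perturb}
Let $\Gamma_0$ be invariant, with $K^{-1}\le\Gamma_0\le K$. Let $\Phi$ be a smooth, even, invariant function on $\{|x|\le2n\}$ with $|\Phi-1|+n|\nabla\Phi|\le\lambda\le\frac14$. Suppose that, up to a signed measure of negligible total variation, $\mu$ is the image under $x\mapsto e^{\eps x}$ of a multiple of $\mathbf 1_{|x|\le n}\Phi\,d\gamma_{\Gamma_0}$. Then $\mu$ satisfies Assumptions~\ref{as:scale} and~\ref{as:stein}, with a larger $K$, and
\[
s+|\Gamma-\Gamma_0|\lesssim\lambda\;.
\]
The variable $\xi$ has density $u=1+O(\lambda)$ with respect to $\gamma_{\Gamma_0}$. This density is proportional to $1+\chi(\Phi-1)$, where $\chi$ is a radial cutoff that equals $1$ for $|x|\le n$ and $0$ for $|x|\ge2n$.
\end{lemma}

\begin{proof}
Choose $\chi$ smooth with $0\le\chi\le1$ and $|\nabla\chi|\lesssim1/n$, and define $\xi$ as in the statement. Then $u$ is even and invariant, $\frac12\le u\le2$, and $|u-1|+|x||\nabla u|\lesssim\lambda$. The event $|\xi|>n$ is negligible, and both $\mu$ and the law of $\xi$ have mass one. This gives the total variation bound in Assumption~\ref{as:scale}, and the moment bound is immediate.

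To construct the kernel, change variables linearly so that $\Gamma_0=\Id$, and write $\gamma=\gamma_{\Id}$. The function $v(x)=x(u(x)-1)$ has Gaussian mean zero, and $|\nabla v|\lesssim\lambda$. With $O_t$ the Ornstein--Uhlenbeck semigroup, the Gaussian covariance identity reads
\[
\int v\varphi\,d\gamma=\int L\,\nabla\varphi\,d\gamma\;,\qquad L=\int_0^\infty e^{-t}O_t(\nabla v)\,dt\;.
\]
Hence $\E[\xi\varphi(\xi)]=\int(\Id+L)\nabla\varphi\,d\gamma$, and $\tau=(\Id+L)/u$ is a Stein kernel with $\sup|\tau-\Id|\lesssim\lambda$. Since $\Gamma=\E\tau(\xi)$, the claimed estimate follows. The bounds on $u$ also give $\frac12\Gamma_0\le\Gamma\le2\Gamma_0$.
\end{proof}

\section{Properties of the heat kernel and of Wilson's action}\label{app:actions}

Let $j$ be the invariant analytic function on $\g$ that is given on a Cartan subalgebra by the product of $\sin(\alpha(x)/2)/(\alpha(x)/2)$ over the positive roots $\alpha$. It is even, $|j|\le1$, and $j^2$ is the Jacobian of $\exp$. Near the origin,
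\begin{equation}\label{eq:j}
\log j(x)=-\tfrac1{48}\langle x,\cK x\rangle+O(|x|^4)\;.
\end{equation}

\begin{lemma}\label{lem:heat}
Let $K^{-1}\le\Sigma\le K$. The law with density $p^\Sigma_{\eps^2}$ satisfies the three assumptions, with a larger $K$, and $s+|\Gamma-\Gamma_\Sigma|\lesssim n^4\eps^4$. The corresponding variable $\xi$ has density $1+O(n^4\eps^4)$ with respect to $\gamma_{\Gamma_\Sigma}$.
\end{lemma}

\begin{proof}
Let $\rho$ be half the sum of the positive roots, and write $|\cdot|_\Sigma^2=\langle\cdot,\Sigma\,\cdot\rangle$. We use the wrapping formula (compare \cite{DW93}): for continuous $\phi$,
\begin{equation}\label{eq:wrap}
\int_G\phi(g)\,p_t^\Sigma(g)\,dg=e^{t|\rho|^2_\Sigma/2}\int_\g\phi(e^x)\,j(x)\,\gamma_{t\Sigma}(dx)\;.
\end{equation}
Both sides define conjugation invariant signed measures, so it suffices to check this when $\phi$ is the irreducible character of highest weight $\varpi$, normalised by $\phi(1)=1$. Kirillov's character formula \cite{Kir04} states that $j(x)\phi(e^x)$ is the Fourier transform of the invariant probability measure on the orbit of $\varpi+\rho$. Both sides of \eqref{eq:wrap} therefore equal $\exp(-\frac t2(|\varpi+\rho|^2_\Sigma-|\rho|_\Sigma^2))$.

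Take $t=\eps^2$ and rescale $x$ by $\eps$. Since $|j|\le1$, the region $|x|>n$ contributes negligibly. The measure $j(\eps x)\gamma_\Sigma(dx)$ is a multiple of $\Phi\,d\gamma_{\Gamma_\Sigma}$, where
\[
\Phi(x)=j(\eps x)\exp\big(\eps^2\langle x,\cK x\rangle/48\big)\;.
\]
By \eqref{eq:j} and analyticity, Lemma~\ref{lem:perturb} applies with $\lambda\lesssim n^4\eps^4$.

The bi-invariant metric defined by $\Sigma^{-1}$ has non-negative Ricci curvature. In that metric the Li--Yau inequality \cite{LY86} reads $|\nabla\log p^\Sigma_t|^2-2\partial_t\log p^\Sigma_t\le d/t$. Integrating it against $p^\Sigma_t$ proves Assumption~\ref{as:fisher}.
\end{proof}

\begin{lemma}\label{lem:wilson}
The law \eqref{eq:wilson} satisfies the three assumptions with $s\lesssim n^4\eps^2$. Put $P(x)=\frac1{24}(Q(x)-\langle x,\cK x\rangle)$. For every fixed measurable $\psi$ of polynomial growth,
\begin{equation}\label{eq:expansion}
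\E\psi(\xi)=\E\psi(Z)+\eps^2\operatorname{Cov}\big(\psi(Z),P(Z)\big)+O_\psi(\eps^4)\;.
\end{equation}
\end{lemma}

\begin{proof}
The function $S(g)=\operatorname{Re}\tr(1-g)=\frac12\|1-g\|_{\mathrm{HS}}^2$ is comparable to $\varrho(g,1)^2$. Hence
\[
f(g)\lesssim\eps^{-d}\exp\big(-c\,\varrho(g,1)^2/\eps^2\big)\;.
\]
In particular $\mu(\varrho(\cdot,1)>n\eps)$ is negligible. Since $|\nabla\log f(g)|\lesssim\eps^{-2}\varrho(g,1)$, Assumption~\ref{as:fisher} follows as well.

In the coordinates $g=e^{\eps x}$ with $|x|\le2n$, the measure $\mu$ is a multiple of $\Phi\,d\gamma_{\Id}$, where
\[
\Phi(x)=j(\eps x)^2\exp\big(\tfrac12|x|^2-\eps^{-2}S(e^{\eps x})\big)\;.
\]
This function is even and invariant. We have $S(e^x)=\frac12|x|^2-\frac1{24}Q(x)+O(|x|^6)$. Together with \eqref{eq:j} and analyticity, this shows that Lemma~\ref{lem:perturb} applies with $\lambda\lesssim n^4\eps^2$, and that
\[
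\Phi(x)=1+\eps^2P(x)+O\big(\eps^4(1+|x|)^8\big)\;,\qquad|x|\le2n\;.
\]
Insert this expansion into the density of $\xi$ given by that lemma. Removing the cutoff changes the Gaussian integrals negligibly, and normalising gives \eqref{eq:expansion}.
\end{proof}

\end{document}
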